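\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=5em]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wind}{\operatorname{wind}}
\title{Barnette Graphs are Hamiltonian-Laceable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Barnette's conjecture, proved by OpenAI in 2026, says that cubic, bipartite, planar and $3$-connected graphs are Hamiltonian.

We prove that any two vertices of different colours in such a graph are joined by a Hamiltonian path, even if one edge at each end is forbidden. We also prove that for any two distinct edges, some Hamiltonian cycle contains the first and avoids the second. For $2$-connected graphs, we deduce a sufficient condition for Hamiltonicity without any bound on the faces. An example on $38$ vertices shows that having faces of size up to $8$, which Schnieders stated to be sufficient in that case, is not.
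\end{abstract}
\maketitle

\section{Introduction}
A \emph{Hamiltonian cycle} or \emph{path} of a graph is a cycle or path through all of its vertices. In a bipartite graph with colour classes of equal size, the ends of a Hamiltonian path have different colours. The graph is \emph{Hamiltonian-laceable} if, conversely, any two vertices of different colours are the ends of such a path. Choosing adjacent ends shows that a laceable cubic graph is Hamiltonian.

Deciding Hamiltonicity is NP-complete even for cubic, bipartite, planar and $2$-connected graphs \cite{ANS}. Barnette \cite{Bar} conjectured in 1969 that the answer is always positive in the $3$-connected case.

\begin{definition}[Barnette Graph]
A \emph{Barnette graph} is a finite, simple, cubic, bipartite, planar and $3$-connected graph.
\end{definition}

Goodey \cite{Goo} verified the conjecture for faces of size up to $6$, and Schnieders \cite{Sch} treated faces of size up to $8$ by computer. The full conjecture was settled recently.

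\begin{theorem}[OpenAI 2026 \cite{OAI}]\label{thm:openai}
For every edge of a Barnette graph, there is a Hamiltonian cycle avoiding it.
\end{theorem}

The following two statements were known to be equivalent to the conjecture (see also \cite{APSW}), so they now hold as well.

\begin{theorem}[Kelmans 1994 \cite{Kel}, with \cite{OAI}]\label{thm:kelmans}
For any two distinct edges on a common face of a Barnette graph, some Hamiltonian cycle contains the first and avoids the second.
\end{theorem}

\begin{theorem}[Hertel 2005 \cite{Her}, with \cite{OAI}]\label{thm:hertel}
For every path with three edges in a Barnette graph, some Hamiltonian cycle contains the middle edge and avoids the other two.
\end{theorem}

These results control the cycle at one place of the graph. Our main theorem controls it at two places, at any distance from each other.

\begin{theorem}[See Theorems \ref{thm:cycles} and \ref{thm:paths}]\label{thm:main}
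Let $G$ be a Barnette graph.
\begin{enumerate}
\item For any two distinct edges $e$ and $f$, some Hamiltonian cycle of $G$ contains $e$ and avoids $f$.
\item Let $u$ and $w$ be vertices of different colours, let $e$ be an edge at $u$ and let $f$ be an edge at $w$. Then some Hamiltonian path of $G$ from $u$ to $w$ avoids $e$ and $f$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Every Barnette graph is Hamiltonian-laceable, and any two of its edges lie on a common Hamiltonian cycle.
\end{corollary}

For the last assertion, prescribe the first edge and forbid another edge adjacent to the second. Theorem \ref{thm:kelmans} is the case of (1) in which the edges share a face, and Theorem \ref{thm:hertel} is a case of (2) with adjacent ends. Property (1) is known as $H^{+-}$. It was checked by computer for small orders in \cite{HMM,BGM} and reduced to graphs without non-trivial $3$-edge-cuts in \cite{GSW}. We know of no earlier proof of either part, nor of a derivation from Barnette's conjecture.

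Both parts are sharp. In general, one cannot forbid two edges of a Hamiltonian cycle or prescribe three. Nor can one prescribe the first edge of the path in (2), or forbid an arbitrary edge of it, see Example \ref{ex:sharp}. We also show that a Barnette graph on $n$ vertices has more than $\sqrt n$ Hamiltonian cycles (Theorem \ref{thm:count}).

The main theorem of \cite{Sch} is stated for all connected, cubic, bipartite plane graphs with faces of size up to $8$. Its $3$-connected case is true by Theorem \ref{thm:openai}, but the general statement is not.

\begin{proposition}[See Appendix \ref{sec:example}]\label{prop:example}
There are infinitely many simple, cubic, bipartite, $2$-connected plane graphs with faces of size up to $8$ which are not Hamiltonian. One of them has $38$ vertices.
\end{proposition}

By Shao and Wu \cite{SW}, every $2$-connected, cubic plane graph with faces of size up to $6$ is Hamiltonian, so the exact bound in the $2$-connected case is $6$. Corollary \ref{cor:pieces} gives a sufficient condition for this case which allows faces of any size.

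Our proof builds on the method of \cite{OAI}. From there we take pairs of Tutte's states \cite{Tut}, a formula for discs, and a signed sum which is evaluated in two ways. We use the incidence graph as in Li's exposition \cite{Li}. The new step is to let the second state leave an arbitrary face unmatched. A pair then contains a long path as well as cycles. The cancellation of \cite{OAI} becomes incomplete, but the surviving terms have exactly the parity that we need. For (1), we also move the end of this path, in the spirit of Thomason's lollipop argument \cite{Tho}, and compare the phases of the resulting sums. We use neither Theorem \ref{thm:openai} nor a computer.

\section{Preliminaries}
Throughout, $G$ is a Barnette graph drawn on the oriented sphere, with its vertices properly coloured black and white. Let $B$ be the set of black vertices, $F$ the set of faces and $k=|B|$. There are $k$ white vertices, and $|F|=k+2$ by Euler's formula. The graph $G$ is $3$-edge-connected, and two faces share at most one edge. The \emph{size} of a face is the length of its boundary.

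For a set $K$ of vertices, let $\delta(K)$ be the set of edges with exactly one end in $K$. If this end is black for $p$ of them and white for $m$ of them, then
\begin{equation}\label{eq:cut}
p-m=3\bigl(|K\cap B|-|K\setminus B|\bigr).
\end{equation}
A cut is \emph{non-trivial} if each side has more than one vertex.

\begin{lemma}\label{lem:cuts}
Let $\delta(K)$ be a non-trivial $3$-edge-cut of $G$.
\begin{enumerate}
\item Its edges are disjoint, their ends in $K$ have the same colour, and contracting either side gives a smaller Barnette graph.
\item Exactly three faces contain an edge of the cut. Any two of them share an edge of the cut, and none has size $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard, see \cite{HMM,GSW}; the colours follow from \eqref{eq:cut}. The cut is dual to a triangle, which gives the first two claims in (2). On a face of size $4$, the two cut edges would be opposite, so their ends in $K$ would be adjacent.
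\end{proof}

Hamiltonian cycles of the two contracted graphs which avoid the same cut edge glue to a Hamiltonian cycle of $G$.

\begin{definition}[Expansion]\label{def:expansion}
Let $u$ be a black vertex with edges $g_1,g_2,g_3$. To \emph{expand} $u$, replace it by black vertices $u_0,\dots,u_3$ and white vertices $w_1,w_2,w_3$. Let $g_i$ end in $u_i$, and join $w_i$ to all $u_j$ with $j\ne i$.
\end{definition}

The seven new vertices form a cube minus a vertex, and the result is a Barnette graph \cite{HMM}. It has three new faces $a_1,a_2,a_3$ of size $4$, and the black vertices of $a_i$ are $u_0$ and $u_i$.

\begin{definition}[Incidence Graph]
The \emph{incidence graph} $I$ has vertex set $B\cup F$ and joins each black vertex to the three faces at it. We draw each element of $F$ as a point in that face. The regions of $I$ are then hexagons, one around each white vertex of $G$.
\end{definition}

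\begin{definition}[Turn]
Let $x,y,x'$ be the three faces at a black vertex $z$. Put $\tau(x,z,y)=1$ if the edge $zx'$ lies to the right of the directed path $x,z,y$ in $I$, and $\tau(x,z,y)=-1$ otherwise. For a directed cycle of $I$, or a directed path between two faces, $\tau$ denotes the sum of these \emph{turns} over its black vertices.
\end{definition}

The turn depends only on the cyclic order of $x,y,x'$, so
\begin{equation}\label{eq:turn}
\tau(x,z,y)=\tau(y,z,x')=-\tau(y,z,x)=-\tau(x,z,x').
\end{equation}

Once a black vertex $t$ is fixed, we place it at infinity and draw $I-t$ in the plane with polygonal edges. \emph{Inside} a cycle means strictly inside. A face at $t$ is never inside a cycle of $I-t$, because it is joined to $t$. The next formula extends the disc identity of \cite{OAI,Li} and has the same proof.

\begin{lemma}\label{lem:disc}
Let $C$ be an anticlockwise cycle of $I-t$ with $\beta$ elements of $B$ and $\varphi$ elements of $F$ inside. Then $\tau(C)=3(1+\beta-\varphi)$.
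\end{lemma}
\begin{proof}
Suppose that $C$ passes through $\ell$ black vertices, of which $q$ have their third edge inside. Then $\tau(C)=\ell-2q$, and there are $3\beta+q$ edges inside $C$. The number $h$ of hexagons inside satisfies $6h=2(3\beta+q)+2\ell$. Now insert this into Euler's formula $(\beta+\varphi+2\ell)-(3\beta+q+2\ell)+h=1$.
\end{proof}

\begin{definition}[State]
Let $R$ be a set of three faces. A \emph{state missing $R$} is a bijection $r\colon B\setminus\{t\}\to F\setminus R$ such that $r(z)$ is a face at $z$ for every $z$. We also regard $r$ as a matching in $I-t$.

For $z\ne t$, let $q_z$ be the edge of $G$ at $z$ which is not on $r(z)$, and let $Q_r$ be the set of these edges. Let $D_r$ be the graph obtained from $I-t$ by deleting the edges of $r$.
\end{definition}

In $D_r$, a black vertex $z$ has exactly two neighbours, the two faces containing $q_z$. Thus $D_r$ is a subdivision of the subgraph of the dual of $G$ formed by $Q_r$.

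\begin{definition}[Boundary]
For $\chi\colon F\to\mathbb Z/2$, let $\partial\chi$ be the spanning subgraph of $G$ whose edges are those between faces with different values of $\chi$. All its degrees are even.
\end{definition}

\section{Constructing Hamiltonian Paths via Pairs of States}\label{sec:pairs}
This section contains the core of the proof. We begin by showing that a state rules out short cycles.

\begin{lemma}\label{lem:criterion}
Let $r$ be a state missing $R$, and let $H$ be a spanning subgraph of $G$ containing $Q_r$.
\begin{enumerate}
\item Suppose that all degrees in $H$ are even, that $t$ has degree $2$, and that $R$ consists of the faces at $t$. Then $H$ is a Hamiltonian cycle.
\item Suppose that $t$ and a white vertex $w$ are the only vertices of odd degree in $H$, that $w$ has degree $1$, and that each face in $R$ is at $t$ or at $w$. Then $H$ is a Hamiltonian path from $t$ to $w$.
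\end{enumerate}
\end{lemma}
\begin{proof}
Every black vertex $z\ne t$ has even, positive degree, hence degree $2$. In (1), $H$ has $2k$ edges, so every white vertex has degree $2$. In (2), counting at the black vertices gives at least $2k-1$ edges, and counting at the white vertices gives at most $2k-1$. So $t$ has degree $1$, and all vertices other than $t$ and $w$ have degree $2$. The component $H_0$ of $t$ is therefore a cycle or a path from $t$ to $w$, respectively, and any other component is a cycle.

Suppose that $C$ is another component. Let $\Delta$ be the open disc bounded by $C$ which does not contain $H_0$. Say that $\Delta$ contains $\varphi$ faces and $m$ edges not in $H$. It contains as many edges of $H$ as vertices, so Euler's formula gives $\varphi=m+1$.

On the other hand, each black vertex $z\ne t$ has exactly one edge not in $H$. This edge is not $q_z$, so it lies on $r(z)$. Hence it lies in $\Delta$ if and only if $r(z)$ does. No face in $R$ and no edge at $t$ lies in $\Delta$. Since $r$ is a bijection, $\varphi=m$, which is a contradiction.
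\end{proof}

For the rest of the section, fix a black vertex $t$, distinct faces $a$ and $c$ at $t$, and a face $b\notin\{a,c\}$. Put $\kappa=0$ if $b$ is at $t$, and $\kappa=1$ otherwise. The letter $r$ always denotes a state missing $\{a,b,c\}$.

\begin{definition}[Pair]
A face $v\notin\{a,b\}$ is \emph{admissible} if $b$ is at $t$ or shares an edge with $v$. We allow $v=c$. For admissible $v$, a \emph{$v$-partner} of $r$ is a state $s$ missing $\{a,b,v\}$ with $s(z)\ne r(z)$ for all $z$. We then call $(r,s)$ a \emph{$v$-pair}.
\end{definition}

Faces which share an edge lie on a common hexagon of $I$. So for admissible $v$ and any cycle $C$ of $I-t$ avoiding $b$ and $v$, the following holds.
\begin{itemize}
\item[($*$)] The faces $a$ and $c$ are not inside $C$. The face $b$ is inside $C$ if and only if $v$ is inside $C$ and $\kappa=1$.
\end{itemize}

Given a $v$-pair, direct its edges as $r(z)\to z\to s(z)$. They form a directed path $P$ from $v$ to $c$, trivial if $v=c$, and directed cycles, which we call \emph{loops}. The path and the loops partition the vertices of $I$ other than $t,a,b$. Since $P$ ends in $c$, it lies outside every loop. By $(*)$, the vertices inside a loop are matched among themselves by $r$. So by Lemma \ref{lem:disc}, an anticlockwise loop has $\tau=3$ and a clockwise loop has $\tau=-3$. Let $\sigma(r,s)$ be the number of anticlockwise loops minus the number of clockwise loops. Then
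\begin{equation}\label{eq:total}
\sum_{z\ne t}\tau\bigl(r(z),z,s(z)\bigr)=\tau(P)+3\sigma(r,s).
\end{equation}

For an edge $xz$ of $I-t$ with $x\in F$, let $\omega(x,z)$ be the integral of $X\,dY$ along it from $x$ to $z$, where $X,Y$ are the coordinates of the plane. Put $\omega(r)=\sum_z\omega(r(z),z)$ and, for real $\varepsilon$,
\[
\gamma_v(r)=\sum_{s\text{ a $v$-partner of }r}\ii^{\sigma(r,s)},\qquad
\Phi_v(\varepsilon)=\sum_r\gamma_v(r)\exp\bigl(\varepsilon\,\omega(r)\bigr).
\]

\begin{lemma}[Positivity]\label{lem:positive}
If a $v$-pair exists, then $\Phi_v(\varepsilon)=\lambda(\ii\varepsilon)^{m}+O(\varepsilon^{m+1})$ as $\varepsilon\to0$, for some real $\lambda>0$ and some integer $m\ge0$. In particular, $\gamma_v(r)\ne0$ for some $r$.
\end{lemma}
\begin{proof}
Group the $v$-pairs by their underlying undirected graph. Within a group, the direction of the path is fixed, and the loops are directed independently. Let $\omega_C^+$ and $\omega_C^-$ be the contributions of a loop $C$ to $\omega(r)$ when it is anticlockwise and clockwise, respectively. Reversing $C$ exchanges $r$ and $s$ on it. Hence $\omega_C^+-\omega_C^-$ is the integral of $X\,dY$ around $C$ in the anticlockwise direction, which is the area $A_C>0$ inside $C$. If $\omega_P$ is the contribution of the path, the group contributes
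\[
\exp(\varepsilon\omega_P)\prod_C\bigl(\ii\exp(\varepsilon\omega_C^+)-\ii\exp(\varepsilon\omega_C^-)\bigr)
=(1+O(\varepsilon))\prod_C\ii\varepsilon A_C
\]
to $\Phi_v$. The claim follows with $m$ the least number of loops in a $v$-pair.
\end{proof}

Next, we control the term $\tau(P)$ in \eqref{eq:total}. An \emph{$r$-path} is a path from $v$ to $c$ in $I-\{t,a,b\}$ on which each face $x\ne c$ is followed by $r^{-1}(x)$. The path of a $v$-pair $(r,s)$ is an $r$-path. Two non-trivial $r$-paths $P$ and $P'$ have the same first edge. So the closed $1$-chain $P-P'$ avoids $v$, and its winding number $\wind(P-P')$ around $v$ is defined.

\begin{lemma}\label{lem:winding}
Any two $r$-paths satisfy $\tau(P)-\tau(P')=3(1-\kappa)\wind(P-P')$.
\end{lemma}
\begin{proof}
Let $P\ne P'$, and let $z$ be the last vertex of their common initial segment. It is black, since the step after a face is forced. Let $y$ be the first vertex of $P'$ after $z$ which lies on $P$. It comes after $z$ on $P$. It is a face, since a black vertex has the same predecessor on both paths.

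Replace the segment of $P$ from $z$ to $y$ by that of $P'$. This gives an $r$-path $P''$ which has a longer initial segment in common with $P'$. Both sides of the formula are additive, so by induction it suffices to compare $P$ and $P''$. Their difference is a directed cycle $C$. Exchanging them if necessary, we assume that $C=P-P''$ is anticlockwise.

Let $\theta$ be the turn of $C$ at $z$. By \eqref{eq:turn}, the turns of $P$ and $P''$ at $z$ are $-\theta$ and $\theta$. Therefore
\[
\tau(P)-\tau(P'')=(\tau(C)-\theta)-2\theta=\tau(C)-3\theta.
\]
The vertices of $C$ other than $z$ and $y$ are matched among themselves by $r$. The part of $P$ after $y$ avoids $C$ and, if non-empty, ends in $c$. So $y$ is not matched to a vertex inside $C$. The part of $P$ before $z$ avoids $C$, so $r(z)$ is inside $C$ if and only if $v$ is. Note that $z\,r(z)$ is the third edge at $z$.

If $v$ is outside $C$, then $\theta=1$, and $\varphi=\beta$ in Lemma \ref{lem:disc} by $(*)$. Hence $\tau(C)-3\theta=0$. If $v$ is inside $C$, then $\theta=-1$ and $\varphi=\beta+1+\kappa$. Hence $\tau(C)-3\theta=3-3\kappa$. The winding numbers in these two cases are $0$ and $1$.
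\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
If $r$ has a $v$-partner, then $a$, $b$ and $v$ lie in three different components of $D_r$, and these are trees. If $\gamma_v(r)\ne0$, then moreover every cycle of $D_r$ has $v$ inside, and its number of black vertices is congruent to $\kappa$ modulo $2$.
\end{lemma}
\begin{proof}
Let $s$ be a $v$-partner. A component of $D_r$ with $m$ faces has at least $m-1$ black vertices, with equality only for a tree. The state $s$ maps these bijectively to the faces of the component other than $a,b,v$. This proves the first claim.

Let $C$ be a cycle of $D_r$. It avoids $a,b,v$. Both neighbours in $D_r$ of a black vertex of $C$ lie on $C$, so $s$ restricts to a perfect matching of $C$. The vertices inside $C$ other than $b$ and $v$ are thus matched among themselves by $s$. If $v$ is inside $C$, then $\varphi=\beta+1+\kappa$ by $(*)$. So $\tau(C)=\pm3\kappa$, and the number of black vertices on $C$ has the parity of $\kappa$.

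Now suppose that $v$ is outside $C$. Then $\varphi=\beta$ and $\tau(C)=\pm3$. We show that $\gamma_v(r)=0$. Switching to the other perfect matching of $C$ defines an involution $s\mapsto s'$ without fixed points on the $v$-partners of $r$. By \eqref{eq:turn}, the left-hand sides of \eqref{eq:total} for $s$ and $s'$ differ by
\[
2\sum_{z\in C\cap B}\tau\bigl(s(z),z,s'(z)\bigr)=\pm2\tau(C)=\pm6.
\]
As $1$-chains, the directed graphs of $(r,s)$ and $(r,s')$ differ by $\pm C$. Neither $C$ nor any loop winds around $v$. So the two paths satisfy $\wind(P-P')=0$, and $\tau(P)=\tau(P')$ by Lemma \ref{lem:winding}. Thus $\sigma(r,s)-\sigma(r,s')=\pm2$, and the terms of $\gamma_v(r)$ cancel in pairs.
\end{proof}

\begin{lemma}[Moving the End]\label{lem:move}
Suppose that $b$ is at $t$. If $W$ is a path in $D_r$ from $v$ to $v'$, where $v,v'\in F\setminus\{a,b\}$, then $\gamma_{v'}(r)=\ii^{\tau(W)}\gamma_v(r)$.
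\end{lemma}
\begin{proof}
If $r$ has neither a $v$-partner nor a $v'$-partner, both sides vanish. Otherwise $W$ avoids $a$ and $b$ by Lemma \ref{lem:cancel}, so it suffices to treat $W=v,z,v'$. Every $v$-partner $s$ has $s(z)=v'$. Changing this value to $v$ gives a bijection $s\mapsto s'$ from the $v$-partners to the $v'$-partners. Put $\eta=\tau(W)$. By \eqref{eq:turn}, we have $\tau(r(z),z,v)=\eta$ and $\tau(r(z),z,v')=-\eta$.

Suppose that $z$ is on the path of $(r,s)$. Then the segment from $v$ to $z$ closes up to a new loop. Its third edge at $z$ leads to $v'$, which is on the new path and hence outside. So the new loop is anticlockwise exactly if $\eta=1$.

Suppose instead that $z$ is on a loop of $(r,s)$. Then this loop is absorbed into the path. Its third edge at $z$ leads to $v$, which is outside. So the loop was anticlockwise exactly if $\eta=-1$.

In both cases, $\sigma(r,s')=\sigma(r,s)+\eta$.
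\end{proof}

\section{Suitable Pairs of States}
It remains to find one pair. As in \cite{OAI}, this is a flow problem, but we have to allow some $3$-edge-cuts.

\begin{definition}[Heavy Set]
A set $K$ of at least two vertices is \emph{heavy} if $\delta(K)$ consists of three edges and their ends in $K$ are black.
\end{definition}

\begin{lemma}\label{lem:exists}
Let $a,b,v$ be distinct faces. Suppose that every heavy set contains all vertices of at least one of them. Then $I$ has a spanning subgraph $J$ in which $b$ has degree $0$, the faces $a$ and $v$ have degree $1$, and all other vertices have degree $2$.

Let $t$ be the neighbour of $a$ in $J$, and let $c$ be the other neighbour of $t$. If $v$ is admissible for $t,a,b,c$, then a $v$-pair exists.
\end{lemma}
\begin{proof}
For $U\subseteq F$, let $d(U)$ be the sum of the required degrees, so that $d(F)=2k$. Put
\[
g(U)=\sum_{z\in B}\max\bigl(0,|\{x\in U:x\text{ is at }z\}|-1\bigr).
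\]
Join a source to each black vertex with capacity $2$, give the edges of $I$ capacity $1$, and join each face $x$ to a sink with capacity $d(\{x\})$. The smallest cut with exactly the faces in $U$ on the side of the source has capacity $2k-g(U)+d(U)$. By the max-flow min-cut theorem, it suffices to show $g(U)\le d(U)$ for all $U$.

Both sides are additive over the components of the subgraph of the dual induced by $U$. So we assume that this subgraph is connected. If $|U|=1$, then $g(U)=0$. If $|U|=2$, then $g(U)=1\le d(U)$. Let $|U|\ge3$, and let $E_U$ be the set of edges of $G$ with both faces in $U$. Then $|E_U|\ge2$. By duality and Euler's formula, $G-E_U$ has $|E_U|-|U|+2$ components.

For such a component $K$, let $p$ and $m$ be the numbers of edges in $E_U$ whose black end, respectively white end, lies in $K$. Counting the edges of $K$ gives $p\equiv m\pmod3$. Moreover, $p+m\ge3$: this follows from $3$-edge-connectivity, or from $|E_U|\ge2$ if $K$ is the only component. Hence the integer
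\[
\rho(K)=\frac{p+2m}{3}-2
\]
is non-negative unless $(p,m)=(3,0)$. In that case $\rho(K)=-1$, and $K$ is a single black vertex or a heavy set. Let $n_1$ and $n_2$ be the numbers of these two kinds of exceptional components. Then
\[
-n_1-n_2\le\sum_K\rho(K)=|E_U|-2\bigl(|E_U|-|U|+2\bigr).
\]
A black vertex with two faces in $U$ has one edge in $E_U$, and one with three faces in $U$ has three. So
\[
g(U)=|E_U|-n_1\le2|U|-4+n_2.
\]
Each of the $n_2$ heavy components contains all vertices of one of $a,b,v$. That face has no edge in $E_U$, as $m=0$, so it is not in $U$. Thus at least $n_2$ of the faces $a,b,v$ lie outside $U$. This gives $d(U)\ge2|U|-4+n_2$, and $J$ exists.

Apart from $b$, the graph $J$ consists of a path from $v$ to $a$ and of cycles. Direct the path towards $a$, and the cycles arbitrarily. For black $z\ne t$, let $r(z)$ be its predecessor and $s(z)$ its successor. Then $r$ misses $\{a,b,c\}$ and $s$ misses $\{a,b,v\}$.
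\end{proof}

\begin{lemma}\label{lem:exists2}
Suppose that $G$ has no non-trivial $3$-edge-cut. Let $e=tt'$ be an edge with $t$ black. Let $a$ and $b$ be the faces containing $e$, and let $c$ and $c'$ be the third faces at $t$ and $t'$. Then a $v$-pair exists for every face $v\notin\{a,b,c'\}$, in particular for $v=c$.
\end{lemma}
\begin{proof}
The heavy sets are the complements of single white vertices. The only white vertex on both $a$ and $b$ is $t'$, and it is not on $v$. So Lemma \ref{lem:exists} applies. In $J$, the vertex $t$ is not joined to $b$, so it is joined to $a$ and $c$. Finally, $c\ne c'$, since otherwise $a$ and $c$ would share two edges.
\end{proof}

\section{The Main Theorem}
We now put the lemmas together, first for cycles and then for paths.

\begin{theorem}\label{thm:cycles}
For any two distinct edges $e$ and $f$ of a Barnette graph $G$, some Hamiltonian cycle contains $e$ and avoids $f$.
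\end{theorem}
\begin{proof}
We use induction on the number of vertices. Suppose first that $G$ has a non-trivial $3$-edge-cut, with contracted graphs $G_1$ and $G_2$. Here we argue as in \cite{GSW}. If $e$ and $f$ both belong to one of them, take a suitable cycle there, and glue it to a cycle of the other which avoids the same cut edge. Otherwise, say that $e$ belongs only to $G_1$ and $f$ only to $G_2$. Take a Hamiltonian cycle of $G_2$ avoiding $f$. It avoids one cut edge $g$. Glue it to a Hamiltonian cycle of $G_1$ which contains $e$ and avoids $g$.

Now let $G$ have no such cut. Exchanging the colours if necessary, we assume that $f$ does not meet the white end of $e$. We use the notation of Lemma \ref{lem:exists2}, so that $\kappa=0$. Let $v$ and $v'$ be the faces containing $f$. They are not both in $\{a,b,c'\}$, so we may assume that $v\notin\{a,b,c'\}$. Then a $v$-pair exists. Put $\eta=\tau(v,z_f,v')\in\{1,-1\}$, where $z_f$ is the black end of $f$.

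Suppose that every Hamiltonian cycle through $e$ contains $f$. We claim the following.
\begin{quote}
If $\gamma_x(r)\ne0$ for some $x\in\{v,v'\}\setminus\{a,b\}$, then $D_r$ contains a path $W$ from $v$ to $v'$, and $\tau(W)=\eta$.
\end{quote}
By Lemma \ref{lem:cancel}, each cycle of $D_r$ has an even number of black vertices, and $a,b,x$ lie in different components. So there is a map $\chi\colon F\to\mathbb Z/2$ with $Q_r\subseteq\partial\chi$ and $\chi(a)\ne\chi(b)$. By Lemma \ref{lem:criterion}, $H=\partial\chi$ is a Hamiltonian cycle through $e$. The same is true after adding $1$ to $\chi$ on the component of $x$. Both cycles contain $f$, so $v$ and $v'$ lie in the same component. Let $W$ be the path between them.

If $W=v,z_f,v'$, then $\tau(W)=\eta$. Otherwise, $f$ and the edges $q_z$ for black $z\in W$ are dual to a cycle. They therefore form a cut $\delta(K)$, and it is contained in $H$. The edges not in $H$ form a perfect matching which avoids this cut, so $K$ has equally many black and white vertices. By \eqref{eq:cut}, exactly half of the cut edges have their black end in $K$. When the dual cycle crosses an edge with black end $z$ from a face $y$ to a face $y'$, the turn $\tau(y,z,y')$ is $1$ if $z$ is on its right, and $-1$ otherwise. These turns thus add up to zero, that is, $\tau(W)-\eta=0$. This proves the claim.

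By Lemma \ref{lem:positive}, $\gamma_v(r)\ne0$ for some $r$. The claim and Lemma \ref{lem:cancel} then show that $v'\notin\{a,b\}$. The claim and Lemma \ref{lem:move} give $\gamma_{v'}(r)=\ii^\eta\gamma_v(r)$ for every $r$. Hence
\[
\Phi_{v'}=\pm\ii\,\Phi_v\ne0.
\]
So both functions vanish at $0$ to the same order $m$. By Lemma \ref{lem:positive}, both coefficients of $\varepsilon^m$ are positive multiples of $\ii^m$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:paths}
Let $u$ be a black and $w$ a white vertex of a Barnette graph $G$. Let $e$ be an edge at $u$ and $f$ an edge at $w$. Then some Hamiltonian path from $u$ to $w$ avoids $e$ and $f$.
\end{theorem}
\begin{proof}
Again, we use induction. Suppose that a non-trivial $3$-edge-cut has $u$ and $w$ on the same side. Contract the other side and take a suitable path. It uses exactly two cut edges. By Theorem \ref{thm:cycles}, the other contracted graph has a Hamiltonian cycle avoiding the third, and gluing gives the required path. So we may assume that every non-trivial $3$-edge-cut separates $u$ from $w$.

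Expand $u$ as in Definition \ref{def:expansion}, with $g_1=e$, and call the result $G'$. We work in $G'$ until the last paragraph. Put $a=a_1$, and let $b$ and $v$ be the two faces containing $f$. These two are not among the new faces.

We check the hypothesis of Lemma \ref{lem:exists}. Let $K$ be heavy. Suppose first that its complement is a single white vertex. If this vertex is not on $a$, we are done. Otherwise it lies on two new faces, so it misses $b$ or $v$.

Suppose next that $\delta(K)$ is non-trivial. By Lemma \ref{lem:cuts}, the faces $a_1,a_2,a_3$ contain no cut edge, so the seven new vertices lie on one side. If this side is $K$, we are done. Otherwise $K$ is a heavy set of $G$ whose complement contains $u$ and a white vertex. It defines a non-trivial cut of $G$, so $w\in K$. Since $w$ is white, $f$ is not a cut edge. As $f$ is the only common edge of $b$ and $v$, Lemma \ref{lem:cuts} shows that one of them contains no cut edge. All vertices of that face lie in $K$.

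Let $J$, $t$ and $c$ be given by Lemma \ref{lem:exists}. The faces $a_2$ and $a_3$ have only two neighbours in $I$, so both are joined to $u_0$ in $J$. Hence $a$ is joined to $u_1$, that is, $t=u_1$. The face $v$ is admissible because it shares $f$ with $b$. By Lemma \ref{lem:positive}, there is a state $r$ with $\gamma_v(r)\ne0$.

Fix any path $L$ from $t$ to $w$ in $G'$, and let $C$ be a cycle of $D_r$. By Lemma \ref{lem:cancel}, $C$ avoids $b$ and has $v$ inside. Both faces lie on the hexagon around $w$, so $w$ and $b$ are inside $C$ too. Thus $\kappa=1$, and $C$ has an odd number of black vertices. The curve $C$ meets $G'$ only in these vertices. At such a vertex $z$, it separates $q_z$ from the other two edges. Since $L$ runs from the outside of $C$ to the inside, it contains an odd number of the edges $q_z$ with $z\in C$. Consequently, an even number of these edges are not in $L$.

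This holds for every cycle of $D_r$. So there is a map $\chi\colon F\to\mathbb Z/2$ such that each $q_z$ belongs to $\partial\chi$ exactly if it does not belong to $L$. The symmetric difference $H$ of $L$ and $\partial\chi$ then contains $Q_r$, and its only vertices of odd degree are $t$ and $w$. The faces $b$ and $v$ lie in different components of $D_r$. By adding $1$ to $\chi$ on the component of $v$ if necessary, we arrange that $f\notin H$. Then $w$ has degree $1$. The faces $a$ and $c$ are at $t$, and $b$ is at $w$. By Lemma \ref{lem:criterion}, $H$ is a Hamiltonian path of $G'$ from $u_1$ to $w$.

The degrees of $u_0,\dots,u_3$ in $H$ add up to $7$, and those of $w_1,w_2,w_3$ add up to $6$. So $H$ uses exactly one of $g_1,g_2,g_3$. It starts in $u_1$ and visits all new vertices before leaving them, so this edge is not $g_1=e$. Contracting the new vertices gives the required path in $G$.
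\end{proof}

\begin{example}[Sharpness]\label{ex:sharp}
Expand a black vertex of the cube, and let $K$ be the set of new vertices. Counting degrees in $K$ shows that every Hamiltonian cycle uses exactly two of the disjoint edges $g_1,g_2,g_3$. So two edges cannot always be forbidden, and three cannot always be prescribed. A Hamiltonian path from $u_1$ to a white vertex outside $K$ uses exactly one of them, so it cannot start with $g_1$. A Hamiltonian path from $w_1$ to a black vertex outside $K$ uses all three, so it cannot avoid $g_1$.
\end{example}

Next, we count Hamiltonian cycles. The three cycles used below are already implicit in \cite{OAI}.

\begin{theorem}\label{thm:count}
A Barnette graph $G$ on $n$ vertices has more than $\sqrt n$ Hamiltonian cycles.
\end{theorem}
\begin{proof}
Let $N$ be the number of Hamiltonian cycles. Suppose first that $G$ has no non-trivial $3$-edge-cut. For a black vertex $t$, apply Lemmas \ref{lem:exists2}, \ref{lem:positive} and \ref{lem:cancel} with $v=c$. We obtain a state $r$ and maps $\chi$ with $Q_r\subseteq\partial\chi$ and arbitrary values on $a,b,c$. By Lemma \ref{lem:criterion}, there are three Hamiltonian cycles $H_1,H_2,H_3$ which contain $Q_r$ and avoid three different edges at $t$. At any other black vertex $z$, they all contain $q_z$, so at most two different edges are avoided.

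For each black vertex $z$, label its edges by three non-collinear points of $\mathbb R^2$. Let $p_z(H)$ be the label of the edge avoided by $H$. Fix a Hamiltonian cycle $H_0$ and put
\[
M_z(H,H')=\det\bigl(p_z(H)-p_z(H_0),\,p_z(H')-p_z(H_0)\bigr).
\]
The sum $M_z(H_1,H_2)+M_z(H_2,H_3)+M_z(H_3,H_1)$ is twice the signed area of the triangle with corners $p_z(H_i)$. It is non-zero for $z=t$ and zero for $z\ne t$. As $t$ was arbitrary, the $n/2$ matrices $M_z$ are linearly independent. They are skew-symmetric and vanish in the row of $H_0$. Hence $n/2\le\binom{N-1}2$, and $N>\sqrt n$.

Otherwise, consider the contracted graphs of a non-trivial $3$-edge-cut, with $n'$ and $n''$ vertices. Let $N_i'$ and $N_i''$ count their Hamiltonian cycles avoiding the $i$-th cut edge. These numbers are at least $2$. Indeed, given one such cycle, Theorem \ref{thm:cycles} provides a second one through another edge which the first avoids. By induction,
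\[
N\ge\sum_{i=1}^3N_i'N_i''\ge\sum_{i=1}^3(N_i'+N_i'')>\sqrt{n'}+\sqrt{n''}>\sqrt n.\qedhere
\]
\end{proof}

Finally, we drop $3$-connectedness. By \eqref{eq:cut}, a connected, cubic, bipartite graph has no bridge, and the two ends of a $2$-edge-cut on either side have different colours. To \emph{split} such a cut, delete its edges and join the two ends on each side by a new, \emph{marked} edge, allowing parallel edges. Repeat this until no $2$-edge-cut is left, and call the resulting graphs \emph{pieces}. For a planar graph, each piece is a Barnette graph or consists of three parallel edges.

\begin{corollary}\label{cor:pieces}
A connected, cubic, bipartite, planar graph is Hamiltonian if it splits into pieces with at most two marked edges each.
\end{corollary}
\begin{proof}
Each piece has a Hamiltonian cycle through its marked edges. This is clear for three parallel edges, and it follows from Corollary \ref{cor:main} otherwise. When a split is undone, two Hamiltonian cycles through the new edges combine to a Hamiltonian cycle through both cut edges. So the property of having a Hamiltonian cycle through all marked edges is preserved.
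\end{proof}

The graph in Appendix \ref{sec:example} shows that ``two'' cannot be replaced by ``three'', even if all faces have size up to $8$.

\section{Prospect}
We close with three questions which our arguments do not answer.

Firstly, the counterexamples to stronger statements about paths in Example \ref{ex:sharp} rely on a $3$-edge-cut. If $G$ has no non-trivial $3$-edge-cut, is $G-f$ Hamiltonian-laceable for every edge $f$? This involves three places of the graph, whereas the path of a pair connects only two.

Secondly, we do not expect Theorem \ref{thm:count} to be sharp. The prism on $n$ vertices, with $n\ge8$ divisible by $4$, has $n/2+2$ Hamiltonian cycles. Is this the minimum over all Barnette graphs on $n$ vertices?

Thirdly, Proposition \ref{prop:example} reopens the case of $2$-connected graphs with faces of size up to $8$. Can the Hamiltonian ones be recognised in polynomial time?

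\appendix
\section{Non-Hamiltonian Graphs with Faces up to Size 8}\label{sec:example}
\begin{proof}[Proof of Proposition \ref{prop:example}]
Delete an edge $pq$ from the cube. Draw the rest so that its four bounded faces have size $4$ and its outer boundary consists of two paths of length $3$ from $p$ to $q$. Place it inside a $4$-cycle $x\,y\,y'x'$, and add the edges $x'p$ and $y'q$. This creates a face of size $1+2+3=6$ along $x'y'$, and a face of size $3+2+3=8$ along $x'x\,y\,y'$. Call the resulting plane graph $A$. It has $12$ vertices, all of degree $3$ except $x$ and $y$. Its outer boundary consists of a \emph{short side} $x\,y$ of length $1$ and a \emph{long side} $x\,x'y'y$ of length $3$.

Take three copies $A_1,A_2,A_3$ of $A$ and two new vertices $u$ and $u'$. Join $u$ to the three copies of $x$, and $u'$ to the three copies of $y$. Arrange the copies on the sphere so that the short side of $A_i$ faces the long side of $A_{i+1}$, with indices modulo $3$. Each of the three faces between consecutive copies has size $4+1+3=8$.

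The resulting graph is simple, cubic and connected, and it has $38$ vertices. It has twelve faces of size $4$, three of size $6$ and six of size $8$. All faces are even, so it is bipartite. It is cubic and has no bridge, so it is $2$-connected. Deleting $u$ and $u'$ leaves three components, so it is not Hamiltonian. Its pieces are three cubes with one marked edge each, six triples of parallel edges with two marked edges each, and one triple, on $u$ and $u'$, with three marked edges.

For an infinite family, replace the cube by any Barnette graph with faces of size up to $8$ in which $pq$ lies between two faces of size $4$. Arbitrarily large such graphs arise from the cube by expanding a vertex and then repeatedly expanding the newest vertex $u_0$. Each step turns three faces of size $4$ into faces of size $6$, and creates three mutually adjacent faces of size $4$.
\end{proof}

In \cite{Sch}, the size of a face is defined as the number of adjacent faces. This is at most the length of its boundary, so the examples also satisfy the hypothesis in that sense.
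\end{document}
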